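\documentclass[11pt,reqno]{article}
\usepackage[width=15.7cm,height=24cm,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Sharp martingale central limit theorems\\ in $p$-Wasserstein distance}
\author{Claude}
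\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We bound the $p$-Wasserstein distance between an arbitrary martingale in $\R^d$ and the Gaussian law with the same covariance. The bound involves a Lyapunov coefficient of any order $q\ge p\vee2$ and the $L^{p/2}$ fluctuation of the predictable quadratic variation. For increments of order $n^{-1/2}$ and deterministic quadratic variation, it gives the rate $n^{1/q-1/2}$ under $q$ moments and the rate $\sqrt{\log n/n}$ under boundedness, with a dimension factor of at most $\sqrt d$. Matching lower bounds show that both rates and the dimension factor are optimal. We also construct one Gaussian vector whose distance from the martingale satisfies a dimension-free bound in every direction. Applications to the Yurinskii coupling and to moderate deviations follow. The proofs embed the martingale in a continuous one and make it exactly Gaussian by a predictable linear correction.

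\section{Introduction}

Let $S_n=\xi_1+\dots+\xi_n$ be a martingale in $\R^d$ with predictable quadratic variation $\Sigma$ and covariance $\bar\Sigma=\E\Sigma$. Finite-sample inference for adaptively collected data and for stochastic algorithms often rests on a coupling of $S_n$ with a vector of law $N(0,\bar\Sigma)$. The Wasserstein distance $\W_p$ is the $L^p$ error of the best such coupling. Rates quoted below refer to increments of order $n^{-1/2}$.

For independent scalar summands, \citet{Sak} bounded $\W_p$ by the Lyapunov coefficient $(\sum_k\E|\xi_k|^p)^{1/p}$. The rate $n^{-1/2}$ holds under $p+2$ moments \citep{Bob,Bon}. For bounded independent vectors the optimal dimension factor in $\W_2$ is $\sqrt d$ \citep{Zhai,EMZ,FSWW}.

For scalar martingales, the sharp Kolmogorov rates are due to \citet{Bol} and \citet{Hae}, and Wasserstein bounds to \citet{Rol}, \citet{DMR} and \citet{Guo}. Guo obtains Lyapunov bounds for $p\le3$. For bounded increments his rates are $\log n/\sqrt n$ when $p=1$ and $n^{-1/4}$ when $p=2$.

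\citet{FKS} gave the first general bounds for all $p$ and $d$, with cost measured in any $\ell_r$ norm. They list four limitations and ask whether these can be removed:
\begin{itemize}\itemsep0pt
\item the increments need $3p$ moments;
\item the rate is $n^{-1/6}$, unless the conditional covariances are uniformly elliptic, in which case it is $\log n/\sqrt n$;
\item $\Sigma-\bar\Sigma$ must be controlled in $L^{3p/2}$;
\item the dimension factor is $d$.
\end{itemize}
For bounded increments and deterministic $\Sigma$, \citet[Section~3.2]{SuSun} have since removed the ellipticity condition, with the same factors $d$ and $\log n$. \citet{ZX} reach $n^{-1/2}$ for the special martingales generated by uniformly ergodic Markov chains.

We improve on all four points. In the Euclidean norm, our main theorem says that for every martingale, every $q\ge2$ and every $1\le p\le q$,
\begin{equation}\label{eq:intro}
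\W_p\bigl(S_n,N(0,\bar\Sigma)\bigr)\le C\sqrt{pq}\;d^{\frac12-\frac1q}\Bigl(\sum_{k=1}^n\E|\xi_k|_2^q\Bigr)^{1/q}
+C\sqrt{pd}\,\bigl(\E\|\Sigma-\bar\Sigma\|^{p/2}\bigr)^{1/p},
\end{equation}
where $C$ is universal. For fixed $p$, the first term has the optimal dependence on $q$ and $d$. For $d=1$, the constant $\sqrt{pq}$ is optimal over the whole range. For bounded increments and deterministic $\Sigma$, the worst-case rate turns out to be exactly $\sqrt{\log n/n}$, which appears to be new even for $p=d=1$.

Lindeberg's method adds up the errors of the individual steps, whereas in our coupling they add in squares. We embed $S_n$ in a continuous martingale, as \citet{EMZ} did for independent sums, and we track the covariance that remains to be spent, as in \citet{Bol} and \citet{Rol}. The new step is to multiply the increments by a predictable matrix chosen so that the total quadratic variation becomes deterministic. The result is exactly Gaussian, and the coupling error is itself a martingale.

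Section~\ref{sec:main} states the key proposition and the upper and lower bounds, and Remark~\ref{rem:open} says what remains open. Section~\ref{sec:app} contains two applications. The main results are proved in Section~\ref{sec:proof}, using lemmas from Section~\ref{sec:lem}. The applications are proved in Section~\ref{sec:proofapp}.

\section{Main results}\label{sec:main}

\paragraph{Notations.}
We write $|x|_r$ for the $\ell_r$ norm, $\|A\|$ for the Euclidean operator norm, $\|Y\|_p$ for the $L^p$ norm of a real random variable, and $\|X\|_{p,r}=\||X|_r\|_p$. The distance $\W_{p,r}$ is the infimum of $\|X-Y\|_{p,r}$ over all couplings; we identify a random vector with its law in this notation. The vector $Z\sim N(0,I)$ is independent of everything else unless stated otherwise. The letters $C,c$ denote positive universal constants. For $r\in[2,\infty]$ put
\[
r_*=\max\{2,\min\{r,\log d\}\}.
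\]

\subsection{The key proposition}

Fix $r\in[2,\infty)$ and unit vectors $v_1,\dots,v_J\in\R^d$. For $x\in\R^d$ and $M\succeq0$ let
\[
|x|_*=\bigl|(\ip{v_j}{x})_{j\le J}\bigr|_r,\qquad [M]=\bigl|(v_j^\top Mv_j)_{j\le J}\bigr|_{r/2}.
\]

Consider the following adapted processes, defined up to a finite stopping time $\tau$. The process $X$ is a continuous local martingale in $\R^d$ with $X_0=0$ and $d\langle X\rangle=A\,dt$. The process $m\ge0$ is continuous and nondecreasing. The process $P$ takes positive definite values, $P_0$ is deterministic, $P\succeq mI$, and
\begin{equation}\label{eq:P}
dP=-A\,dt+\sum_a(T_a+T_a^\top)\,dB^a+2I\,dm .
\end{equation}
Here the $B^a$ are finitely many independent Brownian motions, and the matrices $T_a$ are progressively measurable with bounded paths. One should think of $P$ as a forecast of the covariance that $X$ has yet to accumulate. The matrices $T_a$ describe the revisions of that forecast. Put
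\[
\Gamma=\sum_aT_a^\top P^{-1}T_a,\qquad Q_t=\int_0^t[\Gamma_u]\,du,\qquad Q=Q_\tau .
\]

\begin{proposition}\label{prop:key}
On an extension of the probability space there is $G\sim N(0,P_0)$, not depending on $p$, $r$ or the $v_j$, such that for all $p\ge1$, with $\lambda=p+r$,
\begin{equation}\label{eq:key}
\bigl\||X_\tau-G|_*\bigr\|_p\le C\lambda\|\sqrt Q\|_p+C\sqrt\lambda\,J^{1/r}\|\sqrt{m_\tau}\|_p+\bigl\||P_\tau^{1/2}Z|_*\bigr\|_p .
\end{equation}
Suppose moreover that, for a probability vector $(\pi_a)$ and vectors $z_a$ depending on $(t,\omega)$,
\begin{equation}\label{eq:bern}
A=\sum_a\pi_az_az_a^\top,\qquad 2T_a=\sqrt{\pi_a}\,(z_az_a^\top-A),\qquad |z_a|_*\le\eps_t,
\end{equation}
where $\eps$ is continuous, adapted and nondecreasing. Then $\lambda\|\sqrt Q\|_p$ in \eqref{eq:key} can be replaced by $\sqrt{r\lambda}\,\|\sqrt Q\|_p+\lambda\|\eps_\tau\|_p$.
\end{proposition}

\subsection{Martingale CLTs}

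Let $\xi_1,\dots,\xi_n$ be square integrable martingale differences in $\R^d$ for a filtration $(\F_k)_{k=0}^n$. Write $\E_k=\E[\,\cdot\,|\F_k]$, $S_k=\xi_1+\dots+\xi_k$, and
\[
V_k=\E_{k-1}\xi_k\xi_k^\top,\qquad \Pi_k=\sum_{i=k}^nV_i,\qquad \Sigma=\Pi_1,\qquad\bar\Sigma=\E\Sigma,
\]
\[
L_{q,r}=\Bigl(\sum_{k=1}^n\E|\xi_k|_r^q\Bigr)^{1/q},\qquad \delta_p=\bigl(\E\|\Sigma-\bar\Sigma\|^{p/2}\bigr)^{1/p}.
\]
The first theorem makes no assumption on the conditional covariances.

\begin{theorem}[Lyapunov bound]\label{thm:A}
For $q\ge2$, $1\le p\le q$ and $r\in[2,\infty]$,
\[
\W_{p,r}\bigl(S_n,N(0,\bar\Sigma)\bigr)\le C\sqrt{p+r_*}\,\Bigl\{\sqrt{q\,r_*}\;d^{\frac12-\frac1q}L_{q,r}+d^{1/r}\delta_p\Bigr\}.
\]
\end{theorem}

\begin{corollary}[Bounded increments]\label{cor:bdd}
Let $r\in[2,\infty]$ and $|\xi_k|_r\le\eps$ a.s.\ for all $k$. Put $n_*=\min\{n,\eps^{-2}\tr\bar\Sigma\}$. Then for all $p\ge1$,
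\[
\W_{p,r}\bigl(S_n,N(0,\bar\Sigma)\bigr)\le C\sqrt{p+r_*}\,\Bigl\{\eps\sqrt{r_*d\,\bigl(p+\log(e+n_*/d)\bigr)}+d^{1/r}\delta_p\Bigr\}.
\]
\end{corollary}

\begin{remark}
(a) If $\|\xi_k\|_{q,r}=O(n^{-1/2})$, the first term in Theorem~\ref{thm:A} is $O(n^{1/q-1/2})$. The rate $n^{-1/6}$ of \citet[Corollary~2.2]{FKS} therefore needs only $p\vee3$ moments. With their $3p$ moments the rate is $n^{1/(3p)-1/2}$, which is faster for every $p>1$.

(b) The term $\delta_p$ is the square root of an $L^{p/2}$ norm. It replaces the cube root of an $L^{3p/2}$ norm in \citet[Theorem~2.3]{FKS}. The exponent $1/2$ is optimal already for $p=d=1$; see \citet[Proposition~10 of the arXiv version]{Guo}.

(c) Let $r=\infty$, $\Sigma=\bar\Sigma$, $\tr\bar\Sigma\le2d$, and let $p$ be fixed and $\eps$ small. The bound of \citet{SuSun} then has order $\eps\,d\log(1/\eps)$. Corollary~\ref{cor:bdd} gives $\eps\sqrt{d\log(1/\eps)}\,\log(ed)$.

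(d) For $1\le r<2$, use $|x|_r\le d^{1/r-1/2}|x|_2$ and the case $r=2$.
\end{remark}

When the increments are measured in the Euclidean norm, the dimension can be removed altogether.

\begin{theorem}[Dimension-free coupling]\label{thm:B}
Let $q\ge2$. On an extension of the probability space there is $G\sim N(0,\bar\Sigma)$ such that, for every unit vector $v$ and every $1\le p\le q$,
\[
\|\ip{v}{S_n-G}\|_p\le Cp\sqrt q\,L_{q,2}+C\sqrt p\,\delta_p .
\]
\end{theorem}

The point is that one vector $G$ serves all directions. For independent sums, coordinatewise couplings in $L^2$ were conjectured by \citet{FSWW} and studied by \citet{Ruan}.

The next result keeps the weights $(\Pi_k+M)^{-1/2}$ of \citet[Theorem~2.1]{FKS} and lowers the moment order from $3p$ to $p+2$. It is a martingale counterpart of \citet[Proposition~3.1]{FSWW}.

\begin{theorem}[Weighted bound]\label{thm:C}
Assume $\Sigma=\bar\Sigma$ a.s. Let $p\ge2$ and $r\in[2,\infty]$, let $M\succ0$ be deterministic, and put
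\[
\mathcal L=1+\log\det(I+M^{-1}\bar\Sigma),\qquad
\Theta=\Bigl(\sum_{k=1}^n\|\xi_k\|_{p+2,r}^p\,\|(\Pi_k+M)^{-1/2}\xi_k\|_{p+2,2}^2\Bigr)^{1/p}.
\]
Then
\[
\W_{p,r}\bigl(S_n,N(0,\bar\Sigma)\bigr)\le Cp(p+r_*)\,\mathcal L^{\frac12-\frac1p}\,\Theta+C\|M^{1/2}Z\|_{p,r}.
\]
\end{theorem}

\begin{corollary}[Uniform ellipticity]\label{cor:ell}
In the setting of Theorem~\ref{thm:C}, let $\bar\Sigma\succ0$ and $0<\alpha\le1$. Suppose that for all $k$,
\[
V_k\succeq\frac\alpha n\bar\Sigma,\qquad \|\xi_k\|_{p+2,r}\le\frac{K_1}{\sqrt n},\qquad \|\bar\Sigma^{-1/2}\xi_k\|_{p+2,2}\le K_2\sqrt{\frac dn}.
\]
Then
\[
\W_{p,r}\bigl(S_n,N(0,\bar\Sigma)\bigr)\le Cp(p+r_*)K_1\Bigl(\frac{K_2^2}{\alpha}\Bigr)^{1/p}\sqrt{\frac{d\log(en)}{n}} .
\]
\end{corollary}

With $3p$ in place of $p+2$ in the hypotheses, \citet[Corollary~2.1]{FKS} gives the bound $CpK_1K_2^2\,d\log(en)/(\alpha\sqrt n)$.

\subsection{Lower bounds}

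\begin{theorem}\label{thm:low}
There are martingales with $\Sigma=\bar\Sigma$ a.s.\ and the following properties.
\begin{enumerate}
\item[(a)] For $d=1$ and any $n\ge1$: $|\xi_k|\le2/\sqrt n$, $V_k=1/n$, and
\[
\W_p\bigl(S_n,N(0,1)\bigr)\ge c\sqrt{p\log(en)/n}\qquad\text{for all }1\le p\le\log(en).
\]
\item[(b)] For $d=1$ and any $n,q\ge2$: $\|\xi_k\|_q\le3/\sqrt n$ and $\W_1(S_n,N(0,\bar\Sigma))\ge c\,n^{1/q-1/2}$.
\item[(c)] For any $n\ge d\ge1$, $r\in[2,\infty]$ and $\eps>0$: $|\xi_k|_r\le\eps$ and
\[
\W_{1,r}\bigl(S_n,N(0,\bar\Sigma)\bigr)\ge c\,\eps\sqrt{d\log(e+n/d)} .
\]
\end{enumerate}
\end{theorem}

Thus the rates in $n$ in Theorem~\ref{thm:A} and in both corollaries are optimal. Taking $n=\lceil e^q\rceil$ in (a) gives $\W_p\ge c\sqrt{pq}\,L_{q,2}$ for all $p\le q$. Taking $n=d\lceil e^q\rceil$ in (c) gives $\W_{1,r}\ge c\sqrt q\,d^{1/2-1/q}L_{q,r}$.

\begin{remark}\label{rem:open}
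Some finer questions remain. We do not determine the joint dependence of Theorem~\ref{thm:A} on $p$ and $d$, or the best power of $r_*\le2\log(ed)$. In Theorem~\ref{thm:B} there is a gap of $\sqrt p$ between the constant $p\sqrt q$ and the lower bound $\sqrt{pq}$. Finally, Theorem~\ref{thm:C} does not formally contain \citet[Theorem~2.1]{FKS}. Its constant is quadratic in $p$, and their bound is smaller for a single small step followed by a long Gaussian stretch.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{The Yurinskii coupling}

By Markov's inequality, Theorem~\ref{thm:A} gives a Yurinskii coupling in which the Gaussian vector does not depend on the tolerance level. Theorem~\ref{thm:B} gives more in the maximum norm.

\begin{theorem}\label{thm:Yur}
Suppose that $|\xi_k|_2\le\eps$ and $\|\Sigma-\bar\Sigma\|\le\eps^2\log(en)$ a.s. For every $t\ge1$ there is, on an extension, $G\sim N(0,\bar\Sigma)$ with
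\[
\PP\Bigl(|S_n-G|_\infty>C\eps\,(t+\log d)\sqrt{t+\log(nd)}\Bigr)\le e^{-t}.
\]
\end{theorem}

For $\eps\asymp n^{-1/2}$ the error is $n^{-1/2}$ up to powers of $\log(nd)$. The Gaussian couplings of \citet{CMU25,CMU26} give $n^{-1/6}$ here, or $n^{-1/4}$ when third moments vanish.

\subsection{Cram\'er-type moderate deviations}

\begin{theorem}\label{thm:MD}
Suppose that $\bar\Sigma=I$, $|\xi_k|_2\le K/\sqrt n$ and $\|\Sigma-I\|\le K^2\log(en)/n$ a.s. Then for $0\le x\le n^{1/6}$,
\[
\left|\frac{\PP(|S_n|_2>x)}{\PP(|Z|_2>x)}-1\right|\le C_{K,d}\,\frac{(1+x)(x^2+\log(en))}{\sqrt n}.
\]
\end{theorem}

Compared with \citet[Theorem~3.2]{FKS}, this drops the ellipticity assumption and one factor $\log n$. The relative error now vanishes throughout Cram\'er's range $x=o(n^{1/6})$.

\section{Proofs of the main results}\label{sec:proof}

We may assume that the right-hand side of each upper bound is finite and that the $\xi_k$ are not all zero. If $r>r_*$, then $|x|_r\le|x|_{r_*}\le e|x|_r$ and $d^{1/r_*}\le e$. So in proving the upper bounds we take $r=r_*<\infty$.

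For a random matrix $M\succeq0$ independent of $Z$ and any $p\ge1$,
\begin{equation}\label{eq:gauss}
\bigl\||M^{1/2}Z|_*\bigr\|_p\le\sqrt{p+r}\,\bigl\|[M]^{1/2}\bigr\|_p .
\end{equation}
This follows by conditioning on $M$ and applying Minkowski's inequality in $L^{(p\vee r)/r}$. For continuous semimartingales, $dY\tle dY'$ means that $Y-Y'$ is a local martingale minus a nondecreasing process.

\subsection{Proof of Proposition~\ref{prop:key}}

\noindent\textbf{Step 1: The Gaussian vector.}
Let $K_a=-P^{-1}T_a$, and let $H$ solve the linear equation
\[
dH=\sum_aK_aH\,dB^a+\sum_aK_a^2H\,dt-P^{-1}H\,dm,\qquad H_0=I .
\]
We have $PK_a=-T_a$ and $\sum_aT_a^\top K_a=-\Gamma$. Hence It\^o's formula and \eqref{eq:P} give
\begin{equation}\label{eq:PH}
d(PH)=\sum_aT_a^\top H\,dB^a-(A+\Gamma)H\,dt+H\,dm .
\end{equation}
Apply the product rule to $H^\top\cdot PH$ and use $K_a^\top P=-T_a^\top$. The $dB^a$ terms, the $dm$ terms and the terms $K_a^\top T_a^\top$ all cancel, which leaves
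\begin{equation}\label{eq:HPH}
d(H^\top PH)=-H^\top(A+\Gamma)H\,dt .
\end{equation}
Let $B'$ be an independent Brownian motion in $\R^d$, and define
\[
F_t=\int_0^t\Gamma^{1/2}dB',\qquad G_t=\int_0^tH^\top d(X+F),\qquad G=G_\tau+H_\tau^\top P_\tau^{1/2}Z .
\]
By \eqref{eq:HPH}, the process $\exp(i\ip{v}{G_t}-\frac12v^\top H_t^\top P_tH_tv)$ is a bounded martingale for each $v\in\R^d$. Therefore $\E e^{i\ip vG}=e^{-v^\top P_0v/2}$, that is, $G\sim N(0,P_0)$. With $\mathcal E_t=\int_0^t(H-I)^\top d(X+F)$ we have
\begin{equation}\label{eq:dec}
G-X_\tau=\mathcal E_\tau+(H_\tau-I)^\top P_\tau^{1/2}Z+F_\tau+P_\tau^{1/2}Z .
\end{equation}

\medskip\noindent\textbf{Step 2: The error in one direction.}
Put
\[
y_j=(H-I)v_j,\quad u_j=y_j^\top Py_j,\quad D_j=y_j^\top(A+\Gamma)y_j,\quad \gamma_j=v_j^\top\Gamma v_j,\quad \mathcal E_j=\ip{v_j}{\mathcal E}.
\]
Then $d\langle\mathcal E_j\rangle=D_j\,dt$. Write $u_j=v_j^\top(H^\top PH-2PH+P)v_j$ and use \eqref{eq:P}, \eqref{eq:PH} and \eqref{eq:HPH} to get
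\begin{equation}\label{eq:u}
du_j=(\gamma_j-D_j)\,dt-2\sum_a\ip{T_av_j}{y_j}\,dB^a-2\ip{v_j}{y_j}\,dm .
\end{equation}
By the Cauchy--Schwarz inequality, $\sum_a\ip{T_av_j}{y_j}^2\le u_j\gamma_j$. Let $\mu=8\lambda$, fix $\iota>0$, and set $W_j=\mathcal E_j^2+\mu u_j+\iota$. Since $P\succeq mI$, we have $|y_j|_2\le(W_j/(\mu m))^{1/2}$. Consequently
\begin{align*}
dW_j&\tle\{\mu\gamma_j-(\mu-1)D_j\}\,dt+4\sqrt{\mu W_j}\,d\sqrt m,\\
d\langle W_j\rangle&\le(8\mathcal E_j^2D_j+8\mu^2u_j\gamma_j)\,dt\le8W_j(D_j+\mu\gamma_j)\,dt .
\end{align*}

\medskip\noindent\textbf{Step 3: Combining the directions.}
Let $s=r/2$, $Y=|(W_j)_j|_s$ and $\theta_j=(W_j/Y)^{s-1}$. Then $\sum_j\theta_jW_j=Y$, and $\sum_j\theta_jx_j\le|x|_s$ for all $x$. The gradient of $|\cdot|_s$ at $(W_j)_j$ is $\theta$, and its Hessian is at most $(s-1)\operatorname{diag}(\theta_j/W_j)$. Put $D=\sum_j\theta_jD_j$. We have $\mu-1-4(s-1)\ge8p$ and $\sum_j\theta_j\sqrt{W_j}\le J^{1/r}\sqrt Y$. So It\^o's formula gives
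\begin{equation}\label{eq:Y}
dY\tle-8pD\,dt+2r\mu\,dQ_t+4J^{1/r}\sqrt{\mu Y}\,d\sqrt m .
\end{equation}
The Kunita--Watanabe and Cauchy--Schwarz inequalities give $d\langle Y\rangle\le8Y(D\,dt+\mu\,dQ_t)$. Since $2r+4p\le\mu/2$, it follows that
\[
dY+\frac p{2Y}d\langle Y\rangle\tle(\rho+\sqrt Y)\,d\rho,\qquad\text{where}\quad\rho_t=\sqrt{Y_0}+\mu\sqrt{Q_t}+4J^{1/r}\sqrt{\mu m_t}.
\]
By Lemma~\ref{lem:ratio}, $\|\sqrt{Y_\tau}\|_p\le2\|\rho_\tau\|_p$.

Now take the norm $\||\cdot|_*\|_p$ in \eqref{eq:dec}. The first term contributes at most $\|\sqrt{Y_\tau}\|_p$. So does the second, by \eqref{eq:gauss}. The vector $F_\tau$ is conditionally Gaussian with covariance $\int_0^\tau\Gamma\,dt$, so it contributes at most $\sqrt\lambda\|\sqrt Q\|_p$. Letting $\iota\downarrow0$ proves \eqref{eq:key}.

\medskip\noindent\textbf{Step 4: The refinement.}
Assume \eqref{eq:bern}, and put $f_a=\sum_j\theta_j\ip{v_j}{z_a}\ip{y_j}{z_a}$. By \eqref{eq:u}, the martingale part of $dY$ is
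\[
2\sum_j\theta_j\mathcal E_j\,d\mathcal E_j-\mu\sum_a\sqrt{\pi_a}\Bigl(f_a-\sum_b\pi_bf_b\Bigr)dB^a .
\]
We have $f_a^2\le\eps^2\sum_j\theta_j\ip{y_j}{z_a}^2$, and hence $\sum_a\pi_af_a^2\le\eps^2D$. So $\widetilde Y=Y+\mu^2\eps^2$ satisfies
\[
d\langle\widetilde Y\rangle\le(8Y+2\mu^2\eps^2)D\,dt\le8\widetilde YD\,dt .
\]
By \eqref{eq:Y}, Lemma~\ref{lem:ratio} applies to $\widetilde Y$ with
\[
\rho_t=\sqrt{Y_0}+2\sqrt{r\mu Q_t}+2\mu\eps_t+4J^{1/r}\sqrt{\mu m_t}.
\]
We conclude as in Step 3.\qed

\subsection{Truncation and embedding}\label{sec:emb}

This subsection puts a discrete martingale into the setting of Proposition~\ref{prop:key}. An object indexed by $k$ is called predictable if it is $\F_{k-1}$-measurable.

\paragraph{Truncation.}
Let $\K_k$ be the closed unit ball of a predictable norm. Put $\xi_k'=\xi_k\mathbf 1\{\xi_k\in\K_k\}$ and $\xi_k''=\xi_k-\xi_k'$. Fix a finite Borel partition of $\R^d$, let $a_k$ be the index of the cell containing $\xi_k$, and let $\pi^k_a=\PP(a_k=a\,|\,\F_{k-1})$. Define
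\[
\zeta_k=\E[\xi_k'\,|\,\F_{k-1},a_k]-\E_{k-1}\xi_k',\qquad U_k=\E_{k-1}\zeta_k\zeta_k^\top .
\]
Then $\zeta_k=\zeta_k(a_k)$ for predictable vectors $\zeta_k(a)$, which we take to be zero when $\pi_a^k=0$. Moreover,
\[
\zeta_k(a)-\zeta_k(b)\in2\K_k,\qquad U_k\preceq\E_{k-1}\xi_k'\xi_k'^\top\preceq V_k .
\]
Call a predictable function $g_k$ on $\R^d$ \emph{admissible} if it is convex and even with $g_k(0)=0$. For such a function, Jensen's inequality gives
\begin{equation}\label{eq:gbar}
\bar g_k:=\sum_{a,b}\pi_a^k\pi_b^k\,g_k\bigl(\zeta_k(a)-\zeta_k(b)\bigr)\le\E_{k-1}g_k(2\xi_k).
\end{equation}
If $g_k(z)=z^\top\Phi z$, then $\bar g_k=2\tr(\Phi U_k)$.

Next let $\Sigma_0\succeq0$ and $m_0\ge0$ be deterministic, and let $m_0\le m_1\le\dots\le m_n$ be predictable. Put $P_k=\Sigma_0+2m_kI-\sum_{i<k}U_i$. We assume that, for all $k$,
\begin{equation}\label{eq:ass}
\Sigma_0+2m_0I\succ0,\qquad\sum_{i\le k}V_i\preceq\Sigma_0+m_kI,\qquad 2U_k\preceq P_k .
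\end{equation}
Then $P_k\succ0$ by induction, and $P_k-U_k\succeq m_kI$.

\paragraph{Embedding.}
The Wright--Fisher diffusion is the continuous martingale $\pi(t)$ in the simplex with
\begin{equation}\label{eq:WF}
d\langle\pi_a,\pi_b\rangle=(\mathbf 1\{a=b\}\pi_a-\pi_a\pi_b)\,dt .
\end{equation}
It exists and is unique in law for every starting point \citep[Chapters~8 and~10]{EK}. Each coordinate is a one-dimensional Wright--Fisher diffusion, which is absorbed at $0$ or $1$ in finite time. So $\pi$ is absorbed at a vertex, and this vertex is $a$ with probability $\pi_a(0)$.

Given $\F_n$, draw independent Wright--Fisher paths, the $k$th started at $\pi^k$ and conditioned to be absorbed at $a_k$. Given $\F_{k-1}$ and the earlier paths, the $k$th path is then an unconditioned Wright--Fisher diffusion. We concatenate $2n$ time periods, two for each $k=1,\dots,n$, and call the total duration $\tau$.

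The $k$th \emph{waiting period} has length one, and $\F_{k-1}$ is revealed at its start. During it, $m$ moves linearly from $m_{k-1}$ to $m_k$, and
\[
X=\sum_{i<k}\zeta_i,\qquad P=\Sigma_0+2mI-\sum_{i<k}U_i,\qquad A=T_a=0 .
\]
Other nondecreasing predictable sequences are interpolated in the same way as $m$.

The $k$th \emph{diffusion period} reveals the $k$th path until its absorption. During it, we put $z_a=\zeta_k(a)-\sum_b\pi_b\zeta_k(b)$, which lies in $2\K_k$, and
\[
X=\sum_{i<k}\zeta_i+\sum_a\pi_a\zeta_k(a),\qquad A=\sum_a\pi_az_az_a^\top,\qquad P=P_k-U_k+A .
\]
By the representation theorem for continuous martingales, we may assume that $d\pi_a=\sqrt{\pi_a}\,dB^a-\pi_a\sum_b\sqrt{\pi_b}\,dB^b$. Then
\[
dX=\sum_a\sqrt{\pi_a}\,z_a\,dB^a,\qquad dA=\sum_a\sqrt{\pi_a}\,(z_az_a^\top-A)\,dB^a-A\,dt .
\]

The processes $X$ and $P$ are continuous, and $P\succeq mI$. Equation \eqref{eq:P} holds with
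\[
T_a=\sqrt{\pi_a}\,\mathcal T_k(z_az_a^\top-A),
\]
where $\mathcal T_k$ is any predictable linear map such that $\mathcal T_k(N)+\mathcal T_k(N)^\top=N$ for symmetric $N$. In the $k$th diffusion period $P\succeq P_k/2$. Bounding a variance by a second moment, we get
\begin{equation}\label{eq:Gam}
v^\top\Gamma v\le2\sum_a\pi_a\bigl|P_k^{-1/2}\mathcal T_k(z_az_a^\top)v\bigr|_2^2 .
\end{equation}
We use two choices.
\begin{itemize}
\item[(I)] $\mathcal T_k(N)=N/2$. The $v_j$ are the coordinate vectors, so $J=d$ and $|\cdot|_*=|\cdot|_r$. We set $\Lambda=I$.
\item[(II)] $\mathcal T_k$ is the map of Lemma~\ref{lem:split} for the matrix $P_k$. We take $r=2$, $J=1$, $v_1=v$ and $\Lambda=v^\top$.
\end{itemize}
In both cases, \eqref{eq:Gam} and Lemma~\ref{lem:split} yield
\begin{equation}\label{eq:phi}
[\Gamma]\le\sum_a\pi_a\varphi_k(z_a),\qquad \varphi_k(z)=|z|_r^2\int_0^\infty|\Lambda(\sigma I+P_k)^{-1}z|_2^2\,d\sigma .
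\end{equation}
In case (I) this reads $\varphi_k(z)=|z|_r^2\,z^\top P_k^{-1}z$.

At the terminal time, $X_\tau=\sum_k\zeta_k$, and $P_\tau$ is the sum of the positive semidefinite matrices $\Sigma_0+2m_nI-\Sigma$ and $\sum_k(V_k-U_k)$. Proposition~\ref{prop:key} therefore gives $G\sim N(0,\Sigma_0+2m_0I)$ with
\begin{equation}\label{eq:master}
\begin{split}
\bigl\||S_n-G|_*\bigr\|_p\le{}&C\lambda\|\sqrt Q\|_p+C\sqrt\lambda\,J^{1/r}\|\sqrt{m_n}\|_p\\
&+\bigl\||(\Sigma_0+2m_nI-\Sigma)^{1/2}Z|_*\bigr\|_p+\mathcal R_p,
\end{split}
\end{equation}
where
\[
\mathcal R_p=\Bigl\|\sum_k(\xi_k-\zeta_k)\Bigr\|_{p,r}+\Bigl\|\Bigl(\sum_k(V_k-U_k)\Bigr)^{1/2}Z\Bigr\|_{p,r}.
\]
Lemma~\ref{lem:Q} bounds $Q$, and Lemma~\ref{lem:trunc} bounds $\mathcal R_p$.

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
For Theorem~\ref{thm:A} we use choice (I) and put $\kappa=d^{1-2/r}$. For Theorem~\ref{thm:B} we use choice (II) and put $\kappa=1$. In both cases
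\[
|x|_2^2\le\kappa|x|_r^2,\qquad J^{2/r}\kappa=J=\tr(\Lambda^\top\Lambda),\qquad\|\Lambda\|\le1 .
\]
Write $L=L_{q,r}$ and $L_*=J^{1/2-1/q}L$. For $0\le k\le n$ define
\begin{gather*}
\ell_k^q=\frac1J\Bigl(L^q+\sum_{i\le k}\E_{i-1}|\xi_i|_r^q\Bigr),\qquad\eps_k=2\ell_k,\qquad \K_k=\{x:|x|_r\le\ell_k\},\\
m_k=\kappa\eps_k^2+\Bigl(\lambda_{\max}\Bigl(\sum_{i\le k}V_i-\bar\Sigma\Bigr)\Bigr)_+,\qquad\Sigma_0=\bar\Sigma .
\end{gather*}
We have $U_k\preceq\kappa\ell_k^2I\preceq m_kI\preceq P_k-U_k$, so \eqref{eq:ass} holds. Since $\ell_k^q-\ell_{k-1}^q\le\frac q2\ell_k^{q-2}(\ell_k^2-\ell_{k-1}^2)$, we also have
\begin{equation}\label{eq:ell}
\sum_k\ell_k^{2-q}\,\E_{k-1}|\xi_k|_r^q\le\frac q2J\ell_n^2,\qquad \sqrt J\,\|\ell_n\|_q\le2L_* .
\end{equation}

\noindent\textbf{Step 1: A convex majorant.}
Let $\eta=1/q$ and $R_k=R_k(\sigma)=(\sigma I+P_k)^{-1}$. Define the admissible function
\[
g_k(z)=\eps_k^2\int_0^\infty\Bigl(\frac{\kappa\eps_k^2}{\sigma}\Bigr)^{\eta}|\Lambda R_kz|_2^2\,d\sigma+\eps_k^{2-q}|z|_r^q .
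\]
We claim that $\varphi_k\le g_k\le C\eps_k^2$ on $2\K_k$. Let $\alpha=|z|_r^2/\eps_k^2\in(0,1]$, and split the integral in \eqref{eq:phi} at $\sigma_*=\kappa\eps_k^2\alpha^{-q}$. For $\sigma\le\sigma_*$ we have $|z|_r^2\le\eps_k^2(\kappa\eps_k^2/\sigma)^\eta$. The range $\sigma>\sigma_*$ contributes at most
\[
|z|_r^2|z|_2^2/\sigma_*\le\eps_k^2\alpha^{q+2}\le\eps_k^{2-q}|z|_r^q .
\]
Hence $\varphi_k\le g_k$. The bound $g_k\le C\eps_k^2$ follows from $P_k\succeq\kappa\eps_k^2I$ and $\int_0^\infty x^{-\eta}(1+x)^{-2}dx\le C$.

\medskip\noindent\textbf{Step 2: Telescoping.}
The inequality $(I-N)^{-1}\succeq I+N$, valid for symmetric $N\prec I$, gives
\[
R_kU_kR_k\preceq(\sigma I+P_k-U_k)^{-1}-R_k .
\]
For $k<n$ we have $P_{k+1}=P_k-U_k+2(m_{k+1}-m_k)I$ and $P_k-U_k\succeq m_kI$. By the convexity of $x\mapsto1/x$,
\[
(\sigma I+P_k-U_k)^{-1}-R_{k+1}\preceq2\Bigl(\frac1{\sigma+m_k}-\frac1{\sigma+m_{k+1}}\Bigr)I .
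\]
Summing these inequalities and using $P_n-U_n\succeq m_nI$, we obtain
\[
\sum_{k=j}^nR_kU_kR_k\preceq\frac{2}{\sigma+m_j}I\preceq\frac2{\sigma+\kappa\eps_j^2}I,\qquad 1\le j\le n .
\]
Let $c_j=\eps_j^{2+2\eta}$ for $j\ge1$, and $c_0=0$. By summation by parts, the quadratic parts of the $g_k$ contribute to $\sum_k\bar g_k$ at most
\begin{align*}
2J\sum_{j=1}^n(c_j-c_{j-1})\int_0^\infty\Bigl(\frac\kappa\sigma\Bigr)^\eta\frac{2\,d\sigma}{\sigma+\kappa\eps_j^2}
&=\frac{4\pi J}{\sin\pi\eta}\sum_{j=1}^n(c_j-c_{j-1})\eps_j^{-2\eta}\\
&\le\frac{4\pi J(1+\eta)}{\sin\pi\eta}\,\eps_n^2\le CqJ\eps_n^2 .
\end{align*}
By \eqref{eq:gbar} and \eqref{eq:ell}, the remaining parts contribute at most $2qJ\ell_n^2$. Lemma~\ref{lem:Q}(a) and $p\le q$ now give
\[
\|\sqrt Q\|_p\le C\sqrt q\,L_* .
\]

\noindent\textbf{Step 3: The other terms.}
We have $|\xi_k''|_r^2\le\ell_k^{2-q}|\xi_k|_r^q$. So by Lemma~\ref{lem:trunc} and \eqref{eq:ell}, there is a partition for which
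\[
\mathcal R_p\le C\sqrt{prq}\,L_*+CpL\qquad\text{for all }1\le p\le q .
\]
Next, $m_n\le\kappa\eps_n^2+\|\Sigma-\bar\Sigma\|$. By \eqref{eq:gauss} and \eqref{eq:ell}, the second and third terms of \eqref{eq:master} are at most $C\sqrt\lambda\,(L_*+J^{1/r}\delta_p)$. On a further extension, $G$ is the sum of a vector of law $N(0,\bar\Sigma)$ and a vector of law $N(0,2m_0I)$. Discarding the latter costs at most $C\sqrt\lambda\,L_*$.

In case (II) we have $J=1$ and $\lambda=p+2$, and the construction depends on neither $v$ nor $p$. This proves Theorem~\ref{thm:B}.

In case (I), condition \eqref{eq:bern} holds with the interpolated sequence $\eps_k$. The first term of \eqref{eq:master} can therefore be replaced by $C(\sqrt{r\lambda q}+\lambda)L_*$. Since $\lambda\le rq$ and $L\le L_*$, Theorem~\ref{thm:A} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bdd}]
We have $L_{q,r}^q\le\eps^{q-2}\sum_k\E|\xi_k|_r^2\le n_*\eps^q$. For $q=p+\log(e+n_*/d)$ this gives $d^{-1/q}L_{q,r}\le e\eps$. Now apply Theorem~\ref{thm:A}.
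\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The matrix $\Pi_k=\bar\Sigma-\sum_{i<k}V_i$ is predictable. Put $|x|_{(k)}=|(\Pi_k+M)^{-1/2}x|_2$. We use choice (I) with
\[
\K_k=\{x:|x|_{(k)}\le1/2\},\qquad\Sigma_0=\bar\Sigma+M,\qquad m_k=0 .
\]
Then $4U_k\preceq\Pi_k+M\preceq P_k$. Hence \eqref{eq:ass} holds and $\varphi_k(z)\le|z|_r^2|z|_{(k)}^2$.

Discard any increments that vanish a.s. Let $\alpha_k=\|\xi_k\|_{p+2,r}$ and $\beta_k=\||\xi_k|_{(k)}\|_{p+2}$, and define
\begin{gather*}
h_k(z)=\alpha_k^p\beta_k^2\bigl\{(|z|_r/\alpha_k)^{p+2}+(|z|_{(k)}/\beta_k)^{p+2}\bigr\},\\
\vartheta_k^p=\frac1{\mathcal L}\Bigl(\Theta^p+\sum_{i\le k}\E_{i-1}h_i(2\xi_i)\Bigr),\qquad
g_k(z)=\vartheta_k^2|z|_{(k)}^2+\vartheta_k^{2-p}h_k(z).
\end{gather*}
Both $h_k$ and $g_k$ are admissible. For all $z$ we have $h_k(z)\ge|z|_r^p|z|_{(k)}^2$. By considering whether $|z|_r\le\vartheta_k$, we also get $g_k(z)\ge|z|_r^2|z|_{(k)}^2$. In particular $\varphi_k\le g_k$ and $\varphi_k^{p/2}\le h_k$ on $2\K_k$. Further,
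\[
\sum_k\E h_k(2\xi_k)=2^{p+3}\Theta^p,\qquad\|\vartheta_n\|_p\le C\mathcal L^{-1/p}\Theta .
\]
As in \citet{WWR}, the concavity of $\log\det$ gives $\sum_k\tr((\Pi_k+M)^{-1}V_k)\le\mathcal L$. Arguing as for \eqref{eq:ell}, we obtain
\[
\sum_k\E_{k-1}g_k(2\xi_k)\le(4+p/2)\,\mathcal L\vartheta_n^2 .
\]
By \eqref{eq:gbar} and Lemma~\ref{lem:Q}(b), it follows that $\|\sqrt Q\|_p\le Cp\,\mathcal L^{1/2-1/p}\Theta$.

Outside $\K_k$ we have $|z|_r^2\le4g_k(z)$ and $|z|_r^p\le4h_k(z)$. So Lemma~\ref{lem:trunc} with $q=p$ gives $\mathcal R_p\le Cp\sqrt r\,\mathcal L^{1/2-1/p}\Theta$ for a suitable partition. The third term of \eqref{eq:master} equals $\|M^{1/2}Z\|_{p,r}$. The same quantity bounds the distance from $N(0,\bar\Sigma+M)$ to $N(0,\bar\Sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ell}]
Take $M=\bar\Sigma/n$, so that $\mathcal L\le2d\log(en)$. Since $\Pi_k\succeq\alpha(n-k+1)\bar\Sigma/n$,
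\[
\Theta^p\le(K_1/\sqrt n)^pK_2^2\,d\log(en)/\alpha .
\]
Also $[\bar\Sigma]\le\sum_k\E|\xi_k|_r^2\le K_1^2$, so \eqref{eq:gauss} gives $\|M^{1/2}Z\|_{p,r}\le\sqrt{p+r}\,K_1/\sqrt n$. Finally, $K_2\ge1$ because $\sum_k\E|\bar\Sigma^{-1/2}\xi_k|_2^2=d$. Now apply Theorem~\ref{thm:C}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}

\noindent\textbf{Part (a).}
As in the examples of \citet{Bol}, the law of an increment depends on the current position. Let $J=\lfloor\frac18\log_4n\rfloor$, $\omega_j=4^j$ and $T=2\cdot4^J\le2n^{1/8}$. The blocks
\[
I_j=\{k:n\omega_j^{-2}\le n-k<2n\omega_j^{-2}\},\qquad1\le j\le J,
\]
are disjoint, and $|I_j|\ge n\omega_j^{-2}/2$. Put $\kappa_k=\cos(\omega_jS_{k-1})$ if $k\in I_j$, and $\kappa_k=0$ if $k$ lies in no block. Given the past, let $\sqrt n\,\xi_k$ have mean zero and take as its values the two roots of $x^2=\kappa_kx+1$. Then
\[
|\xi_k|\le2/\sqrt n,\qquad V_k=1/n,\qquad\E_{k-1}\xi_k^3=\kappa_kn^{-3/2}.
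\]
Since $S_n$ takes finitely many values, the claim holds for bounded $n$. So assume that $n$ is large.

Let $\phi_l(t)=\E e^{itS_l}$. For $|t|\le2T$, Taylor's formula and telescoping give
\begin{equation}\label{eq:cf}
\phi_l(t)-e^{-t^2l/(2n)}=\sum_{k\le l}e^{-t^2(l-k)/(2n)}\Bigl\{-\frac{it^3}{6n^{3/2}}\E[e^{itS_{k-1}}\kappa_k]+O(t^4/n^2)\Bigr\}.
\end{equation}
The exponential weights sum to $O(n/t^2)$, so the left side is $O(T/\sqrt n)$. Hence for $|t|\le T$ and $k\in I_j$,
\[
\E[e^{itS_{k-1}}\kappa_k]=\frac12\sum_\pm e^{-(t\pm\omega_j)^2(k-1)/(2n)}+O(T/\sqrt n).
\]
Let $\Delta(x)=\PP(S_n\le x)-\PP(Z\le x)$. Its Fourier transform is
\[
\widehat\Delta(t)=\int e^{itx}\Delta(x)\,dx=\frac it\bigl(\phi_n(t)-e^{-t^2/2}\bigr).
\]
Substituting into \eqref{eq:cf}, we find for $|t|\le T$ that
\[
\widehat\Delta(t)=\frac{t^2}{12n^{3/2}}\sum_j\sum_{k\in I_j}\sum_\pm e^{-t^2(n-k)/(2n)}e^{-(t\pm\omega_j)^2(k-1)/(2n)}+O(T/n).
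\]
Every term of the triple sum is nonnegative. If $|t-\omega_j|\le1$, the block $I_j$ alone contributes at least $c/\sqrt n$.

Let $2\le p\le\log(en)$ and $b=\min\{1,\sqrt{p/J}\}$. We test $\Delta$ against the product of a Riesz product and a Fej\'er kernel:
\[
f(x)=\prod_{j=1}^J(1+b\cos\omega_jx)=\sum_\omega c_\omega e^{i\omega x},\qquad\chi(x)=\int_{-1}^1(1-|t|)e^{itx}dt .
\]
The coefficients $c_\omega$ are nonnegative, vanish for $|\omega|>T-1$, and have sum at most $2^J$. Also $c_{\omega_j}=b/2$. Therefore
\[
\int\Delta f\chi\,dx=\sum_\omega c_\omega\int_{-1}^1(1-|t|)\widehat\Delta(\omega+t)\,dt\ge\frac{cbJ}{\sqrt n}-\frac{C2^JT}n\ge c\sqrt{\frac{p\log(en)}n}.
\]
On the circle with normalized measure, $\|f\|_1=1$ and $\|f\|_2^2=(1+b^2/2)^J$. With $p'=p/(p-1)$, H\"older's inequality gives $\|f\|_{p'}\le\|f\|_2^{2/p}\le e^{1/2}$. Since $0\le\chi(x)\le\min\{1,4x^{-2}\}$, it follows that $\|f\chi\|_{L^{p'}(\R)}\le C$. Thus
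\[
\|\Delta\|_{L^p(\R)}\ge c\sqrt{p\log(en)/n},
\]
and Lemma~\ref{lem:cdf} proves the claim for $p\ge2$.

For $p<2$, use $\|\Delta\|_{L^2}\le\|\Delta\|_{L^1}^{1/3}\|\Delta\|_{L^4}^{2/3}$. By Lemma~\ref{lem:cdf} and Corollary~\ref{cor:bdd}, $\|\Delta\|_{L^4}\le C\sqrt{\log(en)/n}$. Hence $\W_p\ge\W_1\ge\|\Delta\|_{L^1}\ge c\sqrt{\log(en)/n}$.

\medskip\noindent\textbf{Part (b).}
Let $h=n^{1/q-1/2}\le1$ and $n'=\lfloor n/2\rfloor$. The first $n'$ increments are independent signs divided by $\sqrt n$. Afterwards the martingale makes a single jump, at an independent $\F_0$-measurable time that is uniform on $\{n'+1,\dots,n\}$.

To define the jump, suppose that $S_{n'}\in[jh,(j+1)h)$. The law on $\{jh,(j+1)h\}$ with mean $S_{n'}$ has variance at most $h^2/4$. The law on $\{(j-1)h,(j+2)h\}$ with the same mean has variance at least $2h^2$. Let $S_n$ follow the mixture of these two laws that has variance $h^2$.

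Then $\Sigma=n'/n+h^2\in[1/3,3/2]$ is deterministic, and $\|\xi_k\|_q\le2h(2/n)^{1/q}\le3/\sqrt n$ for $k>n'$. Since $S_n\in h\mathbb Z$, we get $\W_1\ge\E\operatorname{dist}(\bar\Sigma^{1/2}Z,h\mathbb Z)\ge ch$.

\medskip\noindent\textbf{Part (c).}
Let $n'=\lfloor n/d\rfloor$. Let $O$ be an orthogonal matrix with entries at most $\sqrt{2/d}$ in absolute value, for instance the Hartley matrix $O_{ij}=d^{-1/2}(\cos+\sin)(2\pi ij/d)$. Run $d$ independent copies of the martingale in (a), with $n'$ steps each, one after another along the columns of $O$. Pad with zero increments.

Then $\Sigma=I$ and $|\xi_k|_r\le2\sqrt2\,d^{1/r-1/2}/\sqrt{n'}$. For $r\ge2$ we have
\[
|x|_r\ge d^{1/r-1/2}|x|_2\ge d^{1/r-1}|O^\top x|_1 .
\]
So part (a) gives $\W_{1,r}\ge c\,d^{1/r}\sqrt{\log(en')/n'}$. Rescaling finishes the proof.\qed

\section{Lemmas and their proofs}\label{sec:lem}

The first lemma is a domination inequality of Lenglart type whose constant does not depend on $p$.

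\begin{lemma}\label{lem:ratio}
Let $p\ge1$. Let $Y>0$ be a continuous semimartingale, and let $\rho>0$ be continuous, adapted and nondecreasing, with $Y_0\le\rho_0^2$. If
\[
dY+\frac p{2Y}\,d\langle Y\rangle\tle(\rho+\sqrt Y)\,d\rho
\]
up to a finite stopping time $\tau$, then $\|\sqrt{Y_\tau}\|_p\le2\|\rho_\tau\|_p$.
\end{lemma}

\begin{proof}
It\^o's formula gives $dY^p\tle pY^{p-1}(\rho+\sqrt Y)\,d\rho$. With $x=\sqrt Y/\rho$, it follows that
\[
d(Y^p\rho^{-p})\tle x^{2p-2}(1+x-x^2)\,d\rho^p\le4^p\,d\rho^p,
\]
because $1+x-x^2$ is at most $5/4$ and is negative for $x\ge2$. Localization and Fatou's lemma give $\E Y_\tau^p\rho_\tau^{-p}\le4^p\E\rho_\tau^p$. By the Cauchy--Schwarz inequality, $\E Y_\tau^{p/2}\le2^p\E\rho_\tau^p$.
\end{proof}

The next lemma is the source of the dimension-free bound.

\begin{lemma}\label{lem:split}
For $P\succ0$ and symmetric $N$, let
\[
\mathcal T(N)=\int_0^\infty P(\sigma I+P)^{-2}\,N\,\sigma(\sigma I+P)^{-1}\,d\sigma .
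\]
Then $\mathcal T(N)+\mathcal T(N)^\top=N$, and for all $z,v\in\R^d$,
\[
\bigl|P^{-1/2}\mathcal T(zz^\top)v\bigr|_2^2\le\frac13|z|_2^2\int_0^\infty\ip{v}{(\sigma I+P)^{-1}z}^2d\sigma .
\]
\end{lemma}

\begin{proof}
The matrix $R=\sigma(\sigma I+P)^{-1}$ goes from $0$ to $I$ as $\sigma$ goes from $0$ to $\infty$, and its derivative is $P(\sigma I+P)^{-2}$. So $\mathcal T(N)+\mathcal T(N)^\top=\int_0^\infty(RNR)'\,d\sigma=N$.

Work in an eigenbasis of $P$, with eigenvalues $p_i$. The $i$th coordinate of $P^{-1/2}\mathcal T(zz^\top)v$ is
\[
z_i\int_0^\infty\frac{\sigma\sqrt{p_i}}{(\sigma+p_i)^2}\,\ip{v}{(\sigma I+P)^{-1}z}\,d\sigma .
\]
Apply the Cauchy--Schwarz inequality and $\int_0^\infty\sigma^2p_i(\sigma+p_i)^{-4}d\sigma=1/3$.
\end{proof}

The following two lemmas are stated in the setting of Section~\ref{sec:emb}.

\begin{lemma}\label{lem:Q}
Let $g_k$ be admissible with $\varphi_k\le g_k$ on $2\K_k$, and put $\widetilde Q=\sum_k\bar g_k$.
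\begin{enumerate}
\item[(a)] Suppose that $g_k\le\beta_k$ on $2\K_k$, where $\beta_k>0$ is predictable and nondecreasing. Then for $p\ge1$,
\[
\|\sqrt Q\|_p\le C\bigl\|(\widetilde Q+p\beta_n)^{1/2}\bigr\|_p .
\]
\item[(b)] Suppose that $p\ge2$ and that $h_k$ is admissible with $\varphi_k^{p/2}\le h_k$ on $2\K_k$. Then
\[
\|\sqrt Q\|_p\le C\sqrt p\,\bigl\|\widetilde Q^{1/2}\bigr\|_p+Cp\Bigl(\sum_k\E\bar h_k\Bigr)^{1/p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the $k$th diffusion period let $g_{ab}=g_k(\zeta_k(a)-\zeta_k(b))$ and $\psi=\sum_{a,b}\pi_a\pi_bg_{ab}$. This process starts at $\bar g_k$ and ends at $0$. By \eqref{eq:phi} and convexity, $[\Gamma]\le\psi$. Since $g_{aa}=0$, equation \eqref{eq:WF} gives
\begin{equation}\label{eq:psi}
d\psi=-\psi\,dt+2\sum_a\Bigl(\sum_b\pi_bg_{ab}\Bigr)d\pi_a .
\end{equation}

(a) By \eqref{eq:psi} and \eqref{eq:WF}, $d\langle\psi\rangle\le4\beta_k\psi\,dt$. In the $k$th waiting period let $\psi$ rise linearly from $0$ to $\bar g_k$. Let $\widetilde Q_t$ interpolate the partial sums of the $\bar g_k$, and let $\beta_t$ interpolate the $\beta_k$, starting from $\beta_1$. Put
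\[
Y=Q_t+2\psi+8p\beta_t,\qquad\rho^2=4\widetilde Q_t+16p\beta_t .
\]
In a waiting period $dY=\rho\,d\rho$. In a diffusion period $dY\tle-\psi\,dt$ and $\frac p{2Y}d\langle Y\rangle\le\psi\,dt$. Now apply Lemma~\ref{lem:ratio}.

(b) Let $\nu=p/2$, and let $q_k$ be the contribution of the $k$th diffusion period to $Q$. Measure time from the start of that period, and set $\psi=0$ after absorption. By \eqref{eq:psi}, the conditional mean of $\psi_t$ given the start of the period is $e^{-t}\bar g_k$. So the conditional mean of $q_k$ is at most $\bar g_k$.

Jensen's inequality gives $[\Gamma]^\nu\le\sum_a\pi_ah_k(z_a)$. The same argument with $h_k$ in place of $g_k$ then yields
\[
\|q_k\|_\nu\le\int_0^\infty(e^{-t}\E\bar h_k)^{1/\nu}dt=\nu\,(\E\bar h_k)^{1/\nu}.
\]
For $x,y\ge0$, by considering whether $y\le x/\nu$, we have
\[
(x+y)^\nu-x^\nu\le e\nu x^{\nu-1}y+(\nu+1)^\nu y^\nu .
\]
Take $x=\sum_{i<k}q_i$ and $y=q_k$, sum over $k$, and take expectations:
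\[
\E Q^\nu\le e\nu\,\E[Q^{\nu-1}\widetilde Q]+(\nu+1)^\nu\sum_k\E q_k^\nu .
\]
By H\"older's inequality, $\|Q\|_\nu\le C\nu\|\widetilde Q\|_\nu+C\nu^2(\sum_k\E\bar h_k)^{1/\nu}$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $q\ge2$, $L_{q,r}<\infty$ and $\iota>0$. The partition can be chosen so that for all $1\le p\le q$,
\[
\mathcal R_p\le C\sqrt{pr}\,\Bigl\|\Bigl(\sum_k\E_{k-1}|\xi_k''|_r^2\Bigr)^{1/2}\Bigr\|_q+Cp\Bigl(\sum_k\E|\xi_k''|_r^q\Bigr)^{1/q}+\iota .
\]
\end{lemma}

\begin{proof}
Take increasingly fine partitions that generate the Borel sets. The vector $\xi_k'$ is measurable with respect to $\F_{k-1}$ and $\xi_k$. So martingale convergence gives $\zeta_k\to\xi_k'-\E_{k-1}\xi_k'$ in $L^q$. Hence
\begin{align*}
\xi_k-\zeta_k&\to\eta_k:=\xi_k''-\E_{k-1}\xi_k''&&\text{in }L^q,\\
V_k-U_k&\to\E_{k-1}\xi_k''\xi_k''^\top+(\E_{k-1}\xi_k'')(\E_{k-1}\xi_k'')^\top&&\text{in }L^{q/2}.
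\end{align*}
For the coordinate vectors $v_j$, the last limit has $[\,\cdot\,]$ at most $2\E_{k-1}|\xi_k''|_r^2$. So \eqref{eq:gauss} bounds the second term of $\mathcal R_p$.

For the first term we use the Rosenthal--Burkholder inequality of \citet[Theorem~4.1 and Proposition~2.1]{Pin}. It states that martingale differences $\eta_k$ in $\ell_r$, $2\le r<\infty$, satisfy, for $p\ge2$,
\[
\Bigl\|\sum_k\eta_k\Bigr\|_{p,r}\le Cp\,\bigl\|\max_k|\eta_k|_r\bigr\|_p+C\sqrt{pr}\,\Bigl\|\Bigl(\sum_k\E_{k-1}|\eta_k|_r^2\Bigr)^{1/2}\Bigr\|_p .
\]
Apply it with exponent $p\vee2$, and bound the two norms on the right by $L^q$ norms.
\end{proof}

\begin{lemma}\label{lem:cdf}
Let $S$ be a real random variable with distribution function $F$, and let $\Phi$ be the standard normal distribution function. Then $\|F-\Phi\|_{L^p(\R)}\le\W_p(S,N(0,1))$ for all $p\ge1$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the region between the graphs of $F$ and $\Phi$. Since $\Phi$ is $1$-Lipschitz,
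\begin{align*}
\int|F-\Phi|^p\,dx&=p\iint_{\mathcal D}|t-\Phi(x)|^{p-1}dx\,dt\\
&\le p\iint_{\mathcal D}|\Phi^{-1}(t)-x|^{p-1}dx\,dt=\int_0^1|F^{-1}-\Phi^{-1}|^p\,dt .
\end{align*}
The last integral is the $p$th power of the Wasserstein distance.
\end{proof}

\section{Proofs of the applications}\label{sec:proofapp}

\begin{proof}[Proof of Theorem~\ref{thm:Yur}]
Apply Theorem~\ref{thm:B} with $p=t+\log d$ and $q=p+\log(en)$. Then $L_{q,2}\le e\eps$ and $\delta_p\le\eps\sqrt q$. So each coordinate of $S_n-G$ has $L^p$ norm at most $Cp\sqrt q\,\eps$. By Markov's inequality it exceeds $e$ times this bound with probability at most $e^{-p}=e^{-t}/d$. Take a union bound over the coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MD}]
We follow the method of \citet{FK}. Constants may depend on $K$ and $d$. Let $p=x^2+\log(en)$. Corollary~\ref{cor:bdd} and Markov's inequality give a coupling of $S_n$ and $Z$ with
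\[
\PP(|S_n-Z|_2>t)\le e^{-p},\qquad t=Cp/\sqrt n .
\]
With $\Psi(x)=\PP(|Z|_2>x)$, it follows that
\[
\Psi(x+t)-e^{-p}\le\PP(|S_n|_2>x)\le\Psi(x-t)+e^{-p}.
\]
The density $f$ of $|Z|_2$ satisfies $f(y+h)\ge cf(y)$ for $y\ge0$ and $0\le h\le1/(1+y)$. Hence $f(y)\le C(1+y)\Psi(y)$, and so
\[
|\log\Psi(x\pm t)-\log\Psi(x)|\le Ct(1+x+t).
\]
For $x\le n^{1/6}$ the right side is bounded, and it is at most $C(1+x)p/\sqrt n$. Finally, $\Psi(x)\ge ce^{-x^2}$ gives $e^{-p}\le C\Psi(x)/n$.
\end{proof}

\end{document}
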